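# Complete wetting of a box wall by a dipolar supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far does an edge supersolid reach into a box? Simulations and a recent experiment show that a dipolar condensate can become modulated along a wall while its interior stays uniform. Here the thickness of this rim is derived for the planar extended Gross–Pitaevskii functional in any convex box, with no ansatz for the pattern. Let $t$ be the distance in contact coupling from the bulk transition, on the branch where the critical coupling rises with density. Every ground state is modulated at depths of order $1/t$, all along the wall. Modulations become exponentially rare beyond this length and disappear beyond a depth of order $t^{-1}\log(1/t)$. The wall is therefore completely wet, with exponent one. For a small Lee–Huang–Yang coefficient we also prove that there is a range of densities where this law applies and the rim of a circular box spontaneously breaks rotational symmetry while remaining superfluid.

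> **Box: wall, rim and core**
>
> An atom at distance $d$ from a wall misses the repulsion of the dipoles that would lie beyond it. This raises the local density by an amount proportional to $1/d$, and brings the gas closer to crystallization.
>
> In the **rim**, $d\lesssim1/t$, the shift outweighs the distance from the bulk transition and modulations of finite amplitude appear. In the **core** the gas is a smooth superfluid. The two regions share one condensate phase.
>
> The difficulty is that confining a pattern to the rim costs energy of the same order as the gain. The gain wins because $\int dd/d$ diverges logarithmically.

## Introduction

Edge supersolidity in box potentials is one of the open issues in the perspective by Recati and Stringari [1]. Density oscillations at a wall were found numerically in Ref. [2], and the role of the wall profile was studied in Ref. [4]. The simulations of Ref. [3] revealed a quasi-one-dimensional supersolid ring around a superfluid bulk, and related its disappearance at high density to the shape of the phase boundary. Very recently Kalia et al. [5] observed an azimuthally modulated boundary in a box-trapped erbium gas. They also derived the $1/d$ tail of the mean-field density at a flat wall.

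These works treat the modulated edge as a thin ring, in boxes a few roton wavelengths wide. They leave open whether the edge must order before the bulk in a large system, and how thick it becomes. On the rigorous side, Lewin and Nam [8] proved that a bulk transition exists for nonlocal Gross–Pitaevskii functionals. To our knowledge no law for the thickness of the rim has been obtained.

We prove such a law below. The physical picture is that of complete wetting by long-range forces [9], and of prefreezing in classical fluids [10]. The usual argument assumes two known phases separated by an interface. This is not available here, since $1/r^3$ forces destabilize macroscopic coexistence in two dimensions [11,12] and the optimal pattern is unknown. We use instead the favourable sign of the dipolar logarithm, which underlies Refs. [11,12], to cut arbitrary patterns at a controlled cost.

## Background

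### The planar dipolar gas

The dipoles are perpendicular to the plane, and the transverse wave function is a fixed Gaussian of width $l$ (compare Ref. [7]). Lengths are measured in units of $l$, energies in units of $\hbar^2/2ml^2$, and areal densities in a unit proportional to $1/(a_{dd}l)$. With $\rho=|\psi|^2$,

$$
E[\psi]=\int\big(|\nabla\psi|^2+W(\rho)-\mu\rho\big)+\tfrac12\langle\rho,U\rho\rangle,\qquad W(\rho)=\tfrac g2\rho^2+\tfrac25\gamma\rho^{5/2}. \tag{1}
$$

Here $\langle f,Uf'\rangle=\iint f(x)U(x-y)f'(y)$, and

$$
U(x)=\int_0^\infty p^2e^{-p^2/2}K_0(p|x|)\,dp,\qquad \hat U(k)=2\pi\int_0^\infty\frac{p^2e^{-p^2/2}}{k^2+p^2}\,dp .
$$

The contact coupling is $g=\hat U(0)(a_s/a_{dd}-1)/3$. The Lee–Huang–Yang (LHY) coefficient $\gamma>0$ is of order $a_{dd}/l$. We vary $g$ at fixed $\gamma$. We use only that $U$ is radial, nonnegative and integrable, and that

$$
U+|x||\nabla U|\le C|x|^{-3},\qquad |x|^3U\to C_3>0\ \ (|x|\to\infty),\qquad \frac{c}{1+k^2}\le\hat U\le\frac C{1+k^2}. \tag{2}
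$$

The box $\Omega$ is a bounded, open, convex set, and $d(x)$ is the distance to its wall. We set $\mu=W'(n)+\hat U(0)n$, where $n$ is the bulk density. A ground state is a minimizer of (1) in $H_0^1(\Omega)$. One exists, and we may take $\psi\ge0$. Writing $\sigma=\rho-n$, so that $\sigma=-n$ outside the box, we have

$$
-\Delta\psi+\big[W'(\rho)-W'(n)+U*\sigma\big]\psi=0\quad\text{in }\Omega. \tag{3}
$$

One identity is used throughout. Suppose that $\bar\psi>0$ solves $-\Delta\bar\psi+[W'(\bar\rho)-\mu+V]\bar\psi=0$, and let $\rho=\bar\rho(1+s)$. Expanding the gradient shows that the local energy density in (1) exceeds that of $\bar\psi$ by

$$
e_{\bar\rho}(s)-V\bar\rho s+\nabla\cdot(s\bar\psi\nabla\bar\psi), \tag{4}
$$

where

$$
e_{\bar\rho}(s)=\bar\rho\,|\nabla\sqrt{1+s}|^2+\tfrac g2\bar\rho^2s^2+\gamma\bar\rho^{5/2}b(s),\qquad b(s)=\tfrac25\big[(1+s)^{5/2}-1-\tfrac52s\big].
$$

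### The bulk phase boundary

A *pattern* is a nonzero, compactly supported Lipschitz function $s>-1$. By (4), imposing it on an infinite uniform gas of density $\nu$ costs

$$
F_\nu[s]=\tfrac12\nu^2\|s\|^2\big(g-\Gamma_s(\nu)\big),\qquad
\Gamma_s(\nu)=-\frac{2K/\nu+\langle s,Us\rangle+2\gamma\sqrt\nu\,B}{\|s\|^2}, \tag{5}
$$

with $K=\int|\nabla\sqrt{1+s}|^2$, $B=\int b(s)$ and $\|\cdot\|$ the $L^2$ norm. The uniform gas is thus a ground state exactly when

$$
g\ge g_c(\nu):=\sup_s\Gamma_s(\nu).
$$

The supremum runs over all patterns, periodic or not. Let $g_1(\nu)$ be the same threshold for stripe patterns, that is, for the one-dimensional problem with kernel $U_1(x_1)=\int U\,dx_2$.

All three terms in the numerator of (5) are nonnegative. Nearly optimal patterns therefore have $K/\|s\|^2$ and $B/\|s\|^2$ bounded, locally uniformly in $\nu$. Hence $g_c$ is locally a supremum of functions with uniformly bounded second derivatives. It is semiconvex and has one-sided derivatives. We work on the rising branch:

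$$
\kappa:=g_c'(n^-)>0,\qquad g_c(n)+\hat U(0)>0. \tag{H}
$$

The second condition holds whenever the critical scattering length is positive. The first is the behaviour found numerically at low and moderate densities [6,7].

Along a subsequence of optimal patterns at density $n$, $\Gamma_s$ converges locally uniformly to a smooth function $\Gamma_*\le g_c$ that touches $g_c$ at $n$. Thus $\Gamma_*'(n)\ge\kappa$, and

$$
\Gamma_*(n+\sigma)\ge g_c(n)+\kappa\sigma/2\quad\text{for small }\sigma\ge0. \tag{6}
$$

We write $t=g-g_c(n)$ and $\chi=[W''(n)+\hat U(0)]^{-1}$.

## Edge supersolidity and complete wetting

Fix a sufficiently small $\varepsilon>0$, and call $x\in\Omega$ *modulated* if $|\sigma(x)|>\varepsilon$. The positive constants $c,C$ depend on $n,\gamma,\varepsilon$, but never on $t$, the box or the ground state.

**Theorem 1.** *Assume (H). For $0<t<c$, every ground state in every convex box has the following properties.*

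*(a) Rim. For every $x_0$ with $C\le d(x_0)\le1/t$, there is a modulated point $x$ with $|x-x_0|\le Cd(x_0)$ and $d(x)\ge c\,d(x_0)$.*

*(b) Core. For every $x_0\in\Omega$, modulated points fill a fraction at most $Ce^{-ct\,d(x_0)}$ of the disc $B(x_0,1/t)$. There are none where $d\ge Ct^{-1}\log(1/t)$.*

*(c) Tail. Let $r(x,\theta)$ be the distance from $x$ to the wall in direction $\theta$. As $t\,d(x)/\log(1/t)\to\infty$,*

$$
\sigma(x)=(1+o(1))\,\chi nC_3\int_0^{2\pi}\frac{d\theta}{r(x,\theta)}.
$$

*(d) Coherence and contrast. Where $d\ge C$, one has $\rho\ge c$. Within a distance $C$ of any modulated point of this region, the density varies by at least $c$.*

Let $\ell$ be the greatest depth of a modulated point. In any box of inradius larger than $1/t$, the theorem gives

$$
\boxed{\ \frac ct\le\ell\le\frac Ct\log\frac1t\ }
$$

Equivalently, consider a large box of inradius $L$. Modulations reach a depth of order $L$ when $t\le1/L$, and are absent from the region $d\ge L/2$ when $t\ge C(\log L)/L$. For a flat wall the integral in (c) equals $2/d$, which reproduces the tail of Ref. [5] when the LHY term is dropped.

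For a circular box, define the superfluid fraction through the nonclassical rotational inertia [13]:

$$
f_s=\min_\vartheta\int\rho\,|\nabla\vartheta-x^\perp|^2\Big/\int\rho|x|^2 .
$$

**Theorem 2.** *Assume (H) and $g_1(n)<g_c(n)$. For small $t>0$, no ground state in a disc of radius larger than $1/t$ is rotationally invariant, and $c\le f_s<1$.*

**Theorem 3.** *For every sufficiently small $\gamma$, there is an interval of densities of order $1/\gamma$ on which (H) holds and $g_1<g_c$.*

Together these results establish, with no unverified hypothesis, an edge supersolid of diverging thickness around a uniform bulk.

## Properties of the unmodulated gas

**Uniform bounds.** We argue in the spirit of Ref. [8]. Since $U\ge0$ and $W'\to\infty$, the maximum principle gives $\psi\le C$. Equation (3) then gives $|\Delta\psi|\le C\psi$. Hence $\nabla\psi$ is bounded for $d\ge1$, and Harnack's inequality applies.

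Comparison with $\psi+i\delta\phi$, for real $\phi$ and small $\delta$, shows that $-\Delta+W'(\rho)+U*\rho-\mu\ge0$. By (H), $\mu>0$. If $\rho$ were very small on a large disc, the potential in this operator would be below $-\mu/2$ on the concentric disc of half the radius. This is impossible, so Harnack's inequality gives $\rho\ge c$ for $d\ge C$.

Now suppose that $\rho$ stays within $\delta$ of $\rho(x)$ on a disc of radius $R$ about such a point $x$. Testing (3) with a fixed bump function gives

$$
W'(\rho(x))+\hat U(0)\rho(x)-\mu=O(\delta+1/R).
$$

As a function of $\rho(x)$, the left side vanishes at $n$ and has slope at least $g+\hat U(0)>0$. So $x$ is not modulated if $\delta$ and $1/R$ are small. This proves Theorem 1(d).

**The roton gap.** The cubic invariant, familiar from Ref. [6], keeps the roton gap open at the transition.

**Lemma 1.** *For $g_c\le g\le g_c+1$, the operator $\mathcal L=-\Delta+2nW''(n)+2n\,U*$ has a positive symbol. Its inverse is convolution with a function $G\in L^1$ that depends continuously on $g$.*

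*Proof.* Periodic profiles may be used in (5), by cutting them off at a large radius. A weak cosine wave gives

$$
g_c(\nu)\ge h_k(\nu):=-\frac{k^2}{2\nu}-\hat U(k)-\tfrac32\gamma\sqrt\nu .
$$

The symbol of $\mathcal L$ is $2n(g-h_k(n))$. Suppose that $g_c(n)=h_k(n)$ for some $k$. Then $h_k'(n)\ge\kappa>0$, which means $k^2>\frac32\gamma n^{3/2}$.

Take $s=A\sum_{j=1}^3\cos(k_j\cdot x)$, with $|k_j|=k$ and $\sum k_j=0$. The spatial averages satisfy $\overline{s^3}=A\,\overline{s^2}$. The cubic terms of the integrands of $K$ and $B$ average to $-k^2\overline{s^3}/8$ and $\overline{s^3}/8$. Therefore

$$
\Gamma_s(n)=h_k(n)+\tfrac A4\big(k^2/n-\gamma\sqrt n\big)+O(A^2)>g_c(n)
$$

for small $A>0$, a contradiction.

The symbol divided by $1+k^2$ is thus a nowhere vanishing function of the form $1+\hat f$, with $f\in L^1$. By Wiener's lemma its reciprocal has the same form. Inversion is continuous in this Banach algebra, which proves the claim. ∎

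**The density response.** Define $\Phi(x)=\int_{\Omega^c}U(x-y)\,dy$. By (2) and convexity, as $d\to\infty$,

$$
\Phi=(C_3+o(1))\int\frac{d\theta}{r(x,\theta)},\qquad \frac2d\le\int\frac{d\theta}{r(x,\theta)}\le\frac{2\pi}d. \tag{7}
$$

**Lemma 2.** *(i) If $B(x,a)\subset\Omega$ contains no modulated point and $a\ge4$, then $|\sigma(x)|+|\nabla\sigma(x)|\le C/a$.*

*(ii) Let $d=d(x)\ge\Lambda^2$. Suppose that no modulated point $y$ satisfies both $|y-x|\le\Lambda d$ and $d(y)\ge d/\Lambda$. Then $\sigma(x)=\chi n\Phi(x)+o(1)/d$, uniformly as $\Lambda\to\infty$.*

*Proof.* Put $x=0$ and $u=\psi-\sqrt n$, and suppose that $|u|\le S$ on $B_a\subset\Omega$. Let $\zeta$ be a smooth cutoff at scale $a$, equal to one on $B_{a/2}$ and supported in $B_{3a/4}$. On its support, (3) gives $|\Delta u|\le C(S+1/a)$. Thus $f=\mathcal L(\zeta u)$ obeys $|f|\le C(S+1/a)$ everywhere. Expanding (3), with $\sigma=2\sqrt n\,u+u^2$, gives

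$$
f=-\sqrt n\;U*(\sigma1_{B_a^c})+O(S^2+S/a)\quad\text{on }B_{a/4}. \tag{8}
$$

Since $\zeta u=G*f$,

$$
|u(0)|\le CS^2+C\omega(a)S+C/a,\qquad \omega(a):=\int_{|y|>a/4}|G|\to0 .
$$

Let $S(a)$ be the supremum of $|u|$ over the centres of all discs of radius $a$ in $\Omega$ that contain no modulated point. Then $S(a)\le\varepsilon/\sqrt n$. For small $\varepsilon$ and large $a$, the last estimate gives $S(2a)\le S(a)/4+C/a$. Iterating, $aS(a)\le C$. The interior gradient estimate completes (i).

For (ii) take $a=d/2$, so that $S\le C/d$ by (i). In (8), the exterior of $\Omega$ contributes $n^{3/2}\Phi$. The rest is bounded by $C\int_{\Omega\setminus B_a}|y|^{-3}|\sigma(y)|\,dy$, which we split into three parts.

- The region $|y|>\Lambda d/2$ contributes $O(1/\Lambda d)$.
- The layer $d(y)<2d/\Lambda$ also contributes $O(1/\Lambda d)$. Indeed, the level curves of $d$ are convex, so the area of the layer within $B_R$ is at most $4\pi Rd/\Lambda$.
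- Elsewhere $|\sigma|\le C\Lambda/d$ by (i), which contributes $O(\Lambda/d^2)$.

Finally, $\Phi(y)=\Phi(0)+O(|y|/d^2)$ on $B_a$, and $\int G=\chi/2n$. Dominated convergence gives $u(0)=\frac12\chi\sqrt n\,\Phi(0)+o(1)/d$. ∎

**The cost of a cut.** Estimating the interaction across a cut in absolute value would lose a logarithm, because $\int|y|U$ diverges. The next lemma avoids this loss. Let $U_<$ be $U$ multiplied by a smooth radial cutoff that equals one for $|y|\le w/2$ and vanishes for $|y|\ge w$.

**Lemma 3.** *Let $U'$ be $U$ or $U_<$. Let $m\ge0$ be even and $\lambda$-Lipschitz, with $m(0)=0$ and $U'm\in L^1$. Then $\langle f,(U'm)f\rangle\ge-C\lambda\|f\|^2$, uniformly in $w$.*

*Proof.* We bound $\int U'm\cos(k\cdot y)\,dy$ from below. Split the integral with a smooth cutoff between $|y|=1/(2|k|)$ and $|y|=1/|k|$. The inner part is nonnegative. By (2), one integration by parts bounds the modulus of the outer part by

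$$
C\lambda|k|^{-1}\int_{|y|>1/(2|k|)}|y|^{-3}\,dy\le C\lambda .\qquad∎
$$

## The modulated rim

We prove Theorem 1(a). Write $d_0=d(x_0)$ and $a=d_0/\Lambda$, where $\Lambda$ will be a large constant and $d_0$ is large in terms of $\Lambda$. The set

$$
D=\{x\in\Omega\cap B(x_0,2d_0):d(x)>a\}
$$

is convex, so its perimeter is at most $4\pi d_0$.

Suppose that (a) fails, with its constants $C$ and $1/c$ large in terms of $\Lambda$. Then Lemma 2 applies at every point of $D$. Together with (7) it gives

$$
c/d\le\sigma\le C/d,\qquad|\nabla\sigma|\le C/d\quad\text{on }D, \tag{9}
$$

with constants independent of $\Lambda$.

For $a<\tau<d_0/2$, the level curve $\{d=\tau\}$ encloses $B(x_0,d_0/2)$ and passes within $d_0$ of $x_0$. Its length inside $D$ is therefore at least $d_0$. The coarea formula gives

$$
\int_D\frac{dx}{d(x)}\ge d_0\log(\Lambda/2). \tag{10}
$$

Let $\eta=\sin^2\big(\frac\pi2\min\{1,\operatorname{dist}(x,D^c)\}\big)$. Then $|\nabla\eta|^2\le C(1-\eta)$, and the collar $\{0<\eta<1\}$ has area at most $4\pi d_0$. Take a nearly optimal pattern $s$ and its translates $s_z=s(\cdot-z)$. Comparing $\rho$ with $\rho(1+\eta s_z)$, and using (4) with $V=U*\rho$, we obtain

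$$
0\le\int e_\rho(\eta s_z)+\tfrac12\langle\eta\rho s_z,U\eta\rho s_z\rangle. \tag{11}
$$

We integrate (11) over $z\in\mathbb R^2$.

**Local terms.** We have $b(\eta s)\le b(s)$. Also $1+\eta s$ is at least $\eta(1+s)$ and at least $1-\eta$, so that

$$
|\nabla\sqrt{1+\eta s}|^2\le2|\nabla\sqrt{1+s}|^2+Cs^2 .
$$

The collar thus contributes at most $Cd_0(K+B+\|s\|^2)\le Cd_0\|s\|^2$. Outside the collar, $\eta$ equals zero or one.

**Nonlocal term.** It integrates to $\frac12\langle s,(UA)s\rangle$, where

$$
A(y)=\int(\eta\rho)(x)\,(\eta\rho)(x+y)\,dx .
$$

The function $m=A(0)-A$ is even and nonnegative. To find its Lipschitz constant, write $\eta\rho=n\eta+\eta\sigma$. The terms of $\nabla A$ containing $n\eta$ are bounded by $C\|\nabla\eta\|_1\le Cd_0$. By (9), the remaining term is bounded by

$$
\|\nabla(\eta\sigma)\|_1\|\eta\sigma\|_\infty\le C\Lambda^2\le Cd_0 .
$$

Lemma 3 then gives

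$$
\langle s,(UA)s\rangle\le\langle s,Us\rangle\int\eta^2\rho^2+Cd_0\|s\|^2 .
$$

**Conclusion.** Divide by $\|s\|^2$ and pass to the limit along the optimal patterns. This yields

$$
0\le\tfrac12\int\eta^2\rho^2\big(g-\Gamma_*(\rho(x))\big)\,dx+Cd_0 .
$$

By (6) and (9), $g-\Gamma_*(\rho)\le t-c/d$ on $D$. Removing the collar from (10) costs at most $4\pi\Lambda\le d_0$. Hence

$$
0\le d_0\,\big(Ctd_0+C-c\log\Lambda\big).
$$

Since $td_0\le1$, this is false for a large fixed $\Lambda$. Theorem 1(a) follows. ∎

## The uniform core

We prove Theorem 1(b). Put $x_0=0$, $R=d(x_0)/2$ and $w=A_0/t$, where $A_0\ge1$ will be a large constant. We may assume $R\ge4w$, since otherwise the bound on the area fraction is trivial.

**A smooth reference state.** Write $U=U_<+U_>$, so that $\|U_>\|_1\le C/w$. We freeze the long-range field of the true ground state and solve, on the whole plane,

$$
-\Delta\bar\psi+\big[W'(\bar\rho)-\mu+V\big]\bar\psi=0,\qquad V=U_<*\bar\rho+U_>*\rho .
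$$

For $\bar u=\bar\psi-\sqrt n$ this reads $\mathcal L\bar u=\mathcal N(\bar u)$. On a small ball of radius $\delta$ in $L^\infty$, the map $\mathcal N$ has size $O(\delta^2+1/w)$ and Lipschitz constant $O(\delta+1/w)$. By Lemma 1 and the contraction principle, there is a solution with $|\bar\rho-n|\le C/w$ and bounded gradient.

Set $v=\rho-\bar\rho=\bar\rho s$ and $q=s^2+|\nabla s|^2$. Where $d\ge C$, the uniform bounds give $q\le C$ and $1+s\ge c$.

**Removing the pattern from a square.** Let $|x|_1=|x_1|+|x_2|$, $Q_r=\{|x|_1<r\}$ and $\Sigma_r=Q_r\setminus Q_{r-1}$. For $0<r<R$, let $\eta_r=\min\{1,(r-|x|_1)_+\}$, abbreviated to $\eta$. Compare $\rho$ with $\rho-\eta v$. Using (4) and $U*\rho-V=U_<*v$, minimality gives

$$
0\ge\int\big[e_{\bar\rho}(s)-e_{\bar\rho}((1-\eta)s)\big]+\tfrac12\langle\eta v,U\eta v\rangle-\langle\eta v,U_>\eta v\rangle+X_r,
$$

where

$$
X_r=\langle\eta v,U_<(1-\eta)v\rangle .
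$$

The integrand equals $e_{\bar\rho}(\eta s)$ outside $\Sigma_r$, and differs from it by $O(q)$ on $\Sigma_r$. Replacing $\bar\rho$ by $n$ and discarding the $U_>$ term costs at most $(C/w)\int_{Q_r}q$. What remains is $F_n[\eta s]+X_r$.

By the definition of $g_c$, $F_n[\eta s]\ge\frac12n^2t\|\eta s\|^2$. Directly from (5), also $F_n[\eta s]\ge c\|\nabla(\eta s)\|^2-C\|\eta s\|^2$. These combine to give $F_n[\eta s]\ge ct\|\eta s\|_{H^1}^2$. For large $A_0$ we conclude that

$$
ct\int_{Q_r}q\le C\int_{\Sigma_r}q-X_r. \tag{12}
$$

**Averaging over the cut.** Integrate (12) over $0<r<R$ with the measure $e^{-r/w}dr/w$. Define

$$
P=e^{-|x|_1/w},\qquad\tilde P=(P-e^{-R/w})_+,\qquad I=\int_{Q_{R+2w}}Pq .
$$

The left side becomes $ct\int\tilde Pq$. The first term on the right is at most $CI/w$.

The weight $P$ varies by a bounded factor over the range of $U_<$. Replacing $\eta_r$ by $1_{Q_r}$ in $X_r$ therefore changes its average by $O(I/w)$. After symmetrization, that average becomes

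$$
Y=\tfrac12\iint U_<(x-y)\,|\tilde P(x)-\tilde P(y)|\,v(x)v(y).
$$

We claim that $Y\ge-CI/w$. Let $f=\sqrt P\,v$ on $Q_{R+2w}$, and divide $Q_R$ into its four quadrants. For $x,y$ in the same quadrant, with $z=x-y$ and $|z|\le w$,

$$
|\tilde P(x)-\tilde P(y)|=\sqrt{P(x)P(y)}\,\Big(\frac{|z_1\pm z_2|}{w}+O\big(|z|^3/w^3\big)\Big).
$$

The sign depends only on the quadrant. Lemma 3 bounds the main term below by $-C\|f\|^2/w$. The error is of the same order, because $\int U_<|z|^3\le Cw^2$.

Every other contributing pair is separated by a coordinate axis or by the line through one side of $Q_R$. For such pairs, the kernel acting on $f$ is at most $C/(w|x-y|^2)$. Integrating $|x-y|^{-2}$ along the separating line gives $\pi/(\xi+\xi')$, where $\xi,\xi'$ are the two distances from the line. By Hilbert's inequality, the kernel $1/(\xi+\xi')$ has norm $\pi$ on $L^2(0,\infty)$. These pairs thus contribute $O(\|f\|^2/w)$, and the claim follows.

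**Conclusion.** We have shown that $ct\int\tilde Pq\le CI/w$. Moreover $I\le\int\tilde Pq+CR^2e^{-R/w}$. Fix $A_0$ large enough to absorb the first term. Since $\tilde P\ge c$ on $B(0,w)$,

$$
\int_{B(x_0,1/t)}s^2\le CR^2e^{-R/w}\le Ct^{-2}e^{-ct\,d(x_0)}. \tag{13}
$$

For small $t$, one has $|s|\ge c$ at every modulated point, because $|\bar\rho-n|\le Ct$. This gives the bound on the area fraction.

If $x_0$ is itself modulated, the gradient bound makes the left side of (13) at least $c$. Hence $d(x_0)\le Ct^{-1}\log(1/t)$, which proves (b). Part (c) now follows from Lemma 2(ii) and (7). ∎

## Spontaneous breaking of rotational symmetry

We prove Theorem 2. Suppose that there are radial ground states for a sequence $t\to0$. Apply Theorem 1(a) with $d(x_0)=t^{-1/2}$. It gives modulated points whose distances from both the wall and the centre diverge.

Recentre at these points, rotate, and use the uniform bounds to extract a locally uniform limit. The limit is a solution of (3) at $g=g_c$ with density $n(1+s(x_1))$. It satisfies $s(0)\ne0$, $1+s\ge c$ and $q=s^2+s'^2\le C$.

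The inequality $\int e_\rho(\phi)+\frac12\langle\rho\phi,U\rho\phi\rangle\ge0$, valid for every pattern $\phi$, passes to the limit. Testing it on long rectangles shows that the limit minimizes the one-dimensional energy under compact perturbations. Its kernel satisfies $U_1(z)\le C/(1+z^2)$, by (2).

Repeat the comparison leading to (12) on the interval $(-r,r)$. Now take $\bar\rho=n$ and leave the kernel unsplit. The fixed number $g_c-g_1>0$ replaces $t$. With $M(r)=\int_{-r}^rq$, we obtain

$$
cM(r)\le C\big[M(r)-M(r-1)\big]+C\iint\eta_r(x)\big(1-\eta_r(y)\big)U_1(x-y)|s(x)||s(y)| .
$$

Boundedness of $q$ first gives $M(r)\le C\log r$ for $r\ge2$. Next average over $R<r<2R$. The average of $\eta_r(x)(1-\eta_r(y))$ vanishes for $|x|>2R$ and is at most $\min\{1,(1+|x-y|)/R\}$. Treating $|y|\le4R$ and $|y|>4R$ separately,

$$
cM(R)\le\frac{C\log R}{R}M(4R)+C\sqrt{\frac{M(2R)}R}\longrightarrow0 .
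$$

Hence $s\equiv0$, a contradiction.

Since $\rho$ is not radial, $\nabla\cdot(\rho x^\perp)\ne0$. So $\vartheta=0$ is not optimal, and $f_s<1$. On the concentric disc where $d\ge C$, we have $\rho\ge c$, and $x^\perp$ is orthogonal in $L^2$ to every gradient. Together with $\rho\le C$, this gives $f_s\ge c$. ∎

## Droplets and stripes at small LHY coupling

We prove Theorem 3. In this section, constants are independent of $\gamma$ and of the density. Rescale lengths by $\gamma^{1/4}$ and densities by $1/\gamma$. By (2) and (5), $-g_c(\nu/\gamma)$ and $-g_1(\nu/\gamma)$ are comparable to $\sqrt\gamma\,\alpha_2(\nu)$ and $\sqrt\gamma\,\alpha_1(\nu)$, respectively. Here, in dimension $j=1,2$,

$$
\alpha_j(\nu)=\inf_\sigma\frac{T+\langle\sigma,(\sqrt\gamma-\Delta)^{-1}\sigma\rangle+J}{\|\sigma\|^2},\qquad T=\int\frac{|\nabla\sigma|^2}{4(\nu+\sigma)},\qquad J=\nu^{5/2}\int b(\sigma/\nu).
$$

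We show that, for small $\nu$, for $\gamma^2\le\nu$ and for all $\nu'\le\nu$,

$$
\alpha_2(\nu)\le C\log\frac1\nu,\qquad\alpha_2(\nu')\ge c\Big(\log\frac1\nu\Big)^{1/4},\qquad\alpha_1(\nu')\ge c\,\nu^{-1/20}. \tag{14}
$$

**A droplet with a depleted halo.** Fix $0\le\phi\le1$, the square of a smooth, compactly supported bump. Take $\sigma=\phi(x)-\delta^2\phi(\delta x)$ with $\delta^2=\nu/2$. Then $\nu+\sigma\ge\nu/2+\phi$. It follows that $T+J\le C$ and $c\le\|\sigma\|\le C$.

The total charge vanishes, and $|\hat\sigma(k)|\le C\min\{1,|k|/\delta\}$. The interaction is therefore at most $C\log(1/\nu)$, which is the first bound in (14).

**Lower bounds.** Suppose that some $\sigma$ on the background $\nu'$ has quotient at most $\alpha$, with $\alpha\ge1$. Write $M=\|\sigma\|^2$, $h=\sqrt\nu$ and $H=C_1\alpha^2$, and decompose

$$
\sigma_1=\min(\sigma,h),\qquad\sigma_3=(\sigma-H)_+,\qquad\sigma_2=\sigma-\sigma_1-\sigma_3\ge0 .
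$$

Since $J\ge c\sqrt H\|\sigma_3\|^2$, a large $C_1$ ensures $\|\sigma_3\|^2\le M/16$. The bound on $T$ gives

$$
\|\nabla\sigma_1\|^2\le8h\alpha M,\qquad\|\nabla\sigma_2\|^2\le C\alpha^3M .
$$

Let $\tau_0=\nu^{-1/4}\le\gamma^{-1/2}$, so that $(\sqrt\gamma-\Delta)^{-1}\ge e^{-1}\int_0^{\tau_0}e^{\tau\Delta}d\tau$. The heat kernel is positive, $\sigma_1\ge-\nu$, and $\int(\sigma_2+\sigma_3)\le M/h$. Therefore

$$
\langle\sigma,e^{\tau\Delta}\sigma\rangle\ge\|\sigma_1\|^2-\tau\|\nabla\sigma_1\|^2+\langle\sigma_2,e^{\tau\Delta}\sigma_2\rangle-2\nu M/h .
$$

Integrating, and using $\tau_0^2h=1$ and $\tau_0\nu/h\le1$, we find

$$
\tau_0\|\sigma_1\|^2+\int_0^{\tau_0}\langle\sigma_2,e^{\tau\Delta}\sigma_2\rangle\,d\tau\le C\alpha M .
$$

If $\tau_0\le C\alpha$, both lower bounds in (14) hold. Otherwise $\|\sigma_1\|^2\le M/16$, and so $\|\sigma_2\|^2\ge M/4$. At the time $\tau_1=c\alpha^{-3}$ we then have $\langle\sigma_2,e^{\tau_1\Delta}\sigma_2\rangle\ge M/8$.

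For $\tau\ge\tau_1$, the heat kernel is pointwise at least $(\tau_1/\tau)^{j/2}$ times its value at $\tau_1$. Since $\sigma_2\ge0$,

$$
\int_{\tau_1}^{\tau_0}(\tau_1/\tau)^{j/2}\,d\tau\le C\alpha .
$$

This gives $\tau_0\le C\alpha^5$ for $j=1$, and $\log\tau_0\le C\alpha^4$ for $j=2$. Thus (14) is proved.

**Choice of the densities.** By (14), we can fix a small $\nu_2$, a number $\alpha_*$, and then $\nu_1<\nu_2$, such that for all small $\gamma$

$$
g_c(\nu_2/\gamma)\ge-\alpha_*\sqrt\gamma,\qquad g_c(\nu_1/\gamma)<-2\alpha_*\sqrt\gamma,\qquad g_1(n)<-2\alpha_*\sqrt\gamma\ \ \text{for }n\le\nu_2/\gamma .
$$

Consider the last subinterval of $[\nu_1/\gamma,\nu_2/\gamma]$ on which $g_c>-2\alpha_*\sqrt\gamma$. There $g_c>g_1$, and $g_c+\hat U(0)>0$ for small $\gamma$. The locally Lipschitz function $g_c$ has a net increase across this subinterval, so its derivative is positive at some interior point. By semiconvexity, its left derivative remains positive on an interval to the right of that point. ∎

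## Open issues

**The amplitude of the thickness.** Our bounds on the deepest modulated point differ by a logarithm. Balancing $t$ against $\kappa\sigma$, with $\sigma$ taken from Theorem 1(c), suggests $\ell\simeq2C_3\chi n\kappa/t$ at a flat wall. This value is a conjecture.

**The pattern in the rim.** We prove finite contrast, broken rotational symmetry and a superfluid response. We do not prove that the rim is periodic, or determine the arrangement of its droplets.

**Beyond the planar model.** The results concern zero temperature, fixed chemical potential and a frozen transverse profile. They do not cover the falling branch $g_c'<0$, where the excess density at the wall favours the superfluid. Tilted dipoles require a replacement for Lemma 3, because the kernel can change sign.

## Key points

- On the rising branch of the phase boundary, the edge of any large convex box becomes modulated before the bulk.
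- The rim thickness diverges with exponent one, whichever pattern triggers the bulk transition.
- The size of a box shifts the onset of bulk modulation by order $1/L$, up to a logarithm.
- At small LHY coupling there is a density range in which a circular box provably hosts a symmetry-breaking, superfluid rim around a uniform core.
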